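# Uniqueness of the non-equilibrium polariton condensate: one mean-field phase from Bose-Einstein condensation to lasing

Claude

*Autonomous unpublished manuscript*

**Abstract:**

The Keldysh mean-field theory of pumped, decaying polaritons contains the equilibrium gap equation and the laser condition as opposite limits. Here we determine how many solutions it has between these limits. For identical two-level systems, at any temperature, detuning, pumping and decay, we prove that there is at most one condensate and that it exists precisely when the normal state is unstable. It appears continuously and depends analytically on all parameters, so no first-order boundary separates condensation from lasing. Uniqueness and the existence criterion also hold for any distribution of exciton energies within an explicit non-inverted band. They fail for general broadening: we construct a system with two condensed solutions whose normal state is stable at every momentum. We also find the largest cavity loss compatible with condensation without inversion, show that the nonlinearity of the phase dynamics cannot be tuned to zero, and join the two limits by states that are linearly stable at all momenta.

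---

A polariton condensate loses photons through the cavity mirrors, and so survives only while it is pumped. In this respect it resembles a laser, and one may ask whether the two are the same state of matter. Keeling, Szymańska and Littlewood [1,2] provided a setting in which this question is precise. They coupled localised excitons and cavity photons to pumping and decay baths, and obtained one self-consistency condition for the coherent field. This becomes the equilibrium gap equation when the baths are weak, and the Maxwell-Bloch laser condition when the pumping bath is hot.

That one equation has both limits does not yet show that one solution joins them. The equation is nonlinear, and could have folds, disconnected branches, or solutions that coexist with a stable normal state. Reference [1] shows that the normal state is marginally stable where a solution of vanishing amplitude exists. Being an expansion about threshold, that argument leaves these possibilities open.

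Subsequent work suggests that they should be taken seriously. For electrons and holes with Coulomb interactions, Yamaguchi *et al.* [3] numerically found a crossover to lasing, while Hanai *et al.* [4] found a first-order-like boundary ending at an exceptional point. The end point of such boundaries has since been studied in two-component models [5,6]. In the Maxwell-Bloch limit, inhomogeneous broadening is known to allow several lasing solutions, as well as bistability with the non-lasing state [7]. To our knowledge, the number of solutions has not been established between the two limits, where the frequency dependence of the bath occupation matters.

This paper settles that question for identical two-level systems and for a class of broadened ones. We take the mean-field equation of Ref. [1] and its linearisation as given, and make no further approximation. Noise is not considered.

Section 1 recalls the model and states the main result. Section 2 derives the properties that hold for any broadening, and section 3 proves uniqueness. Section 4 shows that some restriction on the broadening is needed. Section 5 turns to fluctuations about the condensate.

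## 1 Model and self-consistency condition

The system consists of $n$ two-level systems coupled to photons,

$$
H_{\rm sys}=\sum_i\epsilon_i(b_i^\dagger b_i-a_i^\dagger a_i)+\sum_k\omega_k\psi_k^\dagger\psi_k+\sum_{i,k}g_i(\psi_k^\dagger a_i^\dagger b_i+{\rm H.c.}),
$$

with $\omega_k=\omega_0+k^2/2m$. The photon amplitude decays at rate $\kappa>0$. Pumping baths, with temperature $T=1/\beta>0$ and chemical potential $\mu_B$, give each fermion level a width $\gamma>0$.

For a coherent field $\psi_0e^{-i\mu_St}$ we write

$$
\rho=|\psi_0|^2,\quad \delta=\frac{\mu_B-\mu_S}{2},\quad \xi_i=\epsilon_i-\frac{\mu_B}{2},\quad \tilde\epsilon_i=\xi_i+\delta,\quad E_i^2=\tilde\epsilon_i^2+g_i^2\rho .
$$

The bath inverts site $i$ when $\xi_i<0$. With $F(x)=\tanh(\beta x/2)$ and $F_{A,B}(\nu)=F(\nu\pm\delta)$, the condition derived in Ref. [1] is

$$
\omega_0-\mu_S-i\kappa=\sum_ig_i^2\gamma\int\frac{d\nu}{2\pi}\,
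\frac{(F_B+F_A)\nu+(F_B-F_A)(\tilde\epsilon_i+i\gamma)}{[(\nu-E_i)^2+\gamma^2][(\nu+E_i)^2+\gamma^2]}. \tag{1}
$$

It is helpful to regard the denominator as that of a damped oscillator. Dropping the site label, we define $y=E^2$, $W^2=y+\gamma^2$, $Z=\nu^2+W^2$, and

$$
P=(\nu^2-W^2)^2+4\gamma^2\nu^2=Z^2-4E^2\nu^2,\qquad p=\frac{\gamma}{\pi P},\qquad \langle h\rangle=\int_0^\infty h\,p\,d\nu . \tag{2}
$$

Contour integration gives $\langle1\rangle=1/4W^2$ and $\langle\nu^2\rangle=1/4$. Setting $A=F_A+F_B$ and $B=F_A-F_B$, each site is described by two functions of $(\delta,y)$, namely $S=\langle\nu A\rangle$ and $G=\langle B\rangle$. Both are real analytic for $W^2>0$. Equation (1) then reads $f=0$, where

$$
f(\mu_S,\rho)=\mu_S-\omega_0+i\kappa+\sum_ig_i^2\left[S_i-(\tilde\epsilon_i+i\gamma)G_i\right]. \tag{3}
$$

We call a solution with real $\mu_S$ a *condensate* if $\rho>0$, and a *threshold solution* if $\rho=0$.

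At $\rho=0$, $f$ is the inverse retarded photon Green's function of the normal state [1]:

$$
f(\omega,0)=\omega-\omega_0+i\kappa+\sum_ig_i^2\int\frac{dx}{\pi}\,\frac{\gamma F(x)}{[(x+\xi_i)^2+\gamma^2]\,(x-\xi_i+\omega-\mu_B+i\gamma)}. \tag{4}
$$

The sum is analytic for ${\rm Im}\,\omega>-\gamma$, and vanishes at infinity in the closed upper half plane. The normal state is unstable if the number $\mathcal N$ of zeros with ${\rm Im}\,\omega>0$ is non-zero. This all refers to $k=0$; replacing $\omega_0$ by $\omega_k$ gives the corresponding statements for plane waves.

Our main result concerns two classes of system, both with $g_i=g$.

- **Identical two-level systems.** All $\epsilon_i$ are equal, and $\mu_B$ is arbitrary.
- **A non-inverted band.** The energies have any distribution within $0\le\xi_-\le\xi_i\le\frac43\xi_-$. The width of the exciton band is thus at most a third of its distance above $\mu_B$.

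*In either class, for all $\omega_0$ and all positive $\kappa,\gamma,T$, Eq. (1) has at most one solution with $\rho\ge0$. A condensate exists if and only if $\mathcal N>0$. Its frequency and density are analytic in the parameters, its density vanishes continuously at the phase boundary, and*

$$
0<\frac{\partial\mu_S}{\partial\omega_0}<1. \tag{5}
$$

## 2 Steady states for arbitrary broadening

In this section the $\epsilon_i$ and $g_i$ are unrestricted.

### 2.1 Saturation of the gain

The density enters $S$ and $G$ only through $y$, so we first need a convenient way to differentiate in $y$. The derivative $\partial_yp=2(\nu^2-W^2)p/P$ changes sign once. Moreover $\int_0^\infty\nu^2\partial_yp\,d\nu=0$, because $\langle\nu^2\rangle$ is constant. It follows that

$$
\phi(\nu)=-\frac1{\nu^2}\int_0^\nu x^2\,\partial_yp(x)\,dx>0\qquad(\nu>0). \tag{6}
$$

This function behaves as $\nu$ at the origin and as $\nu^{-5}$ at infinity. For $h$ independent of $y$ and of at most quadratic growth, integration by parts therefore gives

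$$
-\partial_y\langle h\rangle=\int_0^\infty\left(\frac{2h}{\nu}-h'\right)\phi\,d\nu . \tag{7}
$$

The imaginary part of $f=0$ balances gain against loss:

$$
\sum_ig_i^2G_i=\kappa/\gamma .
$$

Since $B$ has the sign of $\delta$, this requires $\delta>0$, which is the Bernard-Duraffourg condition [8]. For $\nu>0$ one then has $B>0$ and $-A'\le B'<0$, and hence

$$
j\equiv\partial_\delta G=\langle A'\rangle>0,\qquad s\equiv-\partial_yG=\int_0^\infty\left(\frac{2B}{\nu}+|B'|\right)\phi\,d\nu>0. \tag{8}
$$

At fixed frequency the gain thus falls strictly with density, and it tends to zero since $G\le1/2W^2$. Let $\mathcal G$ be the set of $\delta$ for which the gain at $\rho=0$ is at least the loss. For each $\delta\in\mathcal G$ exactly one density $\rho(\delta)\ge0$ achieves balance, and outside $\mathcal G$ none does. What remains is a single real equation,

$$
\omega_0=\Omega(\delta)\equiv\mu_B-2\delta+\sum_ig_i^2\,(S_i-\tilde\epsilon_iG_i)\Big|_{\rho=\rho(\delta)} . \tag{9}
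$$

We refer to $\Omega$ as the tuning curve. Writing $f_\mu,f_\rho$ for the partial derivatives of $f$, its slope is related to the Jacobian of $({\rm Re}f,{\rm Im}f)$ by

$$
J\equiv{\rm Im}(f_\mu^*f_\rho)=({\rm Im}f_\rho)\,\frac{d\Omega}{d\mu_S},\qquad {\rm Im}f_\rho=\gamma\sum_ig_i^4s_i>0. \tag{10}
$$

### 2.2 Counting condensates and unstable modes

Condensates and unstable modes can be counted together by a winding-number argument of the Nyquist type. We define a continuous function on the $(x,x')$ plane, equal to $f(x+ix',0)$ for $x'\ge0$ and to $f(x,-x')$ for $x'\le0$. Its zeros in the upper half are unstable modes, and those in the lower half are condensates.

The Cauchy-Schwarz inequality gives $|S|\le1/2W$, so the sum in Eq. (3) is bounded by $\sum_ig_i^2/W_i$. The contribution of the two-level systems therefore vanishes at infinity in both halves of the plane. On a large circle our function consequently has positive imaginary part, and its winding number is zero.

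The indices of the zeros inside must add to zero. An unstable mode contributes its multiplicity, while a condensate contributes $-{\rm sgn}\,J$. If there is no threshold solution, and $J\neq0$ at each condensate, we obtain

$$
\mathcal N=\sum_{\rm condensates}{\rm sgn}\,J. \tag{11}
$$

Away from threshold, an unstable normal state therefore always implies a condensate. The converse can fail only through solutions with $J\le0$.

### 2.3 Largest loss for a non-inverted bath

If all $\xi_i\ge0$, then $E_i\ge\delta$ and so $W_i^2\ge2\gamma\delta$. Since $B<\beta\delta$, one has $G_i<\beta\delta/4W_i^2\le\beta/8\gamma$. Condensation with a non-inverted bath thus requires

$$
\kappa T<\frac18\sum_ig_i^2 . \tag{12}
$$

The constant is optimal. To approach it, take $\xi_i=0$, $\delta=\gamma$ and $g_i^2\rho\ll\gamma^2$, and let Eq. (1) fix $\kappa$ and $\omega_0$. Rescaling $\nu$ by $\gamma$, dominated convergence gives $8\gamma G_i/\beta\to1$ as $\gamma/T$ and $g_i^2\rho/\gamma^2$ tend to zero. The mechanism at work is the dispersive gain known from semiconductor superlattices [9].

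## 3 Uniqueness of the condensate

We now show that the tuning curve is monotonic. The derivative $\partial_yS$ has no fixed sign, and the essential step is to replace $S$ by a combination whose derivatives can be controlled.

### 3.1 Slope of the tuning curve

Consider $U=S+\delta G=\langle\nu A+\delta B\rangle$, together with

$$
M(x)=F(x)-xF'(x),\qquad M_\pm=M(\nu\pm\delta).
$$

The function $M$ is odd, and it is strictly increasing because $M'=-xF''$. Both $M_++M_-$ and $M_+-M_-$ are therefore positive for $\nu,\delta>0$. Written out, they are

$$
M_++M_-=A-\nu A'-\delta B',\qquad M_+-M_-=B+\nu|B'|-\delta A'. \tag{13}
$$

Using Eq. (7), along with $\partial_\delta A=B'$ and $\partial_\delta B=A'$, we find

$$
\begin{aligned}
u&\equiv-\partial_yU=\int_0^\infty\left(M_++M_-+\frac{2\delta B}{\nu}\right)\phi\,d\nu>0,\\
\tau&\equiv2G-\partial_\delta U=\langle M_+-M_-\rangle>0.
\end{aligned} \tag{14}
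$$

Next we choose any reference energy $\xi_*$ and put $v_i=\xi_i-\xi_*$. When gain balances loss, Eq. (9) is the same as

$$
\Omega=\mu_B-2\delta-(\xi_*+2\delta)\frac\kappa\gamma+\sum_ig_i^2\,(U_i-v_iG_i). \tag{15}
$$

Differentiating the right hand side along a path on which $dy_i/d\delta=w_i$ gives

$$
\begin{aligned}
\frac{d\Omega}{d\delta}&=-2-2\Big(\frac\kappa\gamma-\sum_ig_i^2G_i\Big)-\sum_ig_i^2Q_i,\\
Q&=\tau+wu+v\,(j-ws).
\end{aligned} \tag{16}
$$

On the tuning curve the large bracket vanishes, and the result does not depend on $\xi_*$. If at each point we can choose $\xi_*$ so that every $Q_i$ is positive, then $d\Omega/d\mu_S>1$.

### 3.2 Identical two-level systems

Here we take $\xi_*=\xi$, so that $v=0$. The balance of gain and loss fixes $G$, which requires $w=j/s>0$. Hence $Q=\tau+uj/s>0$.

The set $\mathcal G$ might consist of several intervals, so solutions in different intervals must also be compared. Let $(\delta_1,y_1)$ be a solution. By Eq. (8), for every $\delta>\delta_1$ there is exactly one $y(\delta)$ with the same value of $G$, and it exceeds $y_1$. The calculation of the slope applies along all of this curve, whether or not the corresponding $\rho$ is positive. Thus $\Omega$ decreases strictly, and never returns to $\omega_0$. This proves uniqueness.

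As a check, the laser limit is $T\to\infty$ at fixed bath inversion $N_0=F(\delta)$. There $S\to0$, $G\to N_0/2W^2$ and $Q\to G$. Equation (16) then gives the usual mode-pulling factor, $\partial\mu_S/\partial\omega_0=2\gamma/(2\gamma+\kappa)$.

### 3.3 A non-inverted band

With broadening, the gain can move between sites as the frequency changes, and $j-ws$ no longer vanishes site by site. To control this we use four inequalities, which hold whenever $\delta>0$ and $0\le\xi\le E-\delta$:

$$
\delta j\le(W^2+\delta^2)\,s, \tag{17a}
$$

$$
\xi s\le2j, \tag{17b}
$$

$$
u\ge\min(\delta,\xi/2)\,s, \tag{17c}
$$

$$
W^2s-\delta j\le\tau\le(3E+12\delta)\,u. \tag{17d}
$$

They are derived in section 3.4. The restriction on the band enters through $\xi_i-\xi_-\le\xi_i/4$.

On the tuning curve $w_i=2(\xi_i+\delta)+g^2\rho'(\delta)$, which we write as $w_-+2(\xi_i-\xi_-)$. The total gain is constant, so $\sum_i(j_i-w_is_i)=0$. By Eq. (17b),

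$$
w_-\sum_is_i=\sum_i\left[j_i-2(\xi_i-\xi_-)s_i\right]\ge0,
$$

and therefore all $w_i\ge0$.

Now let $\bar w_i=(W_i^2+\delta^2)/\delta$. The difference

$$
\bar w_i-w_i=\frac{\xi_i^2+\gamma^2+g^2\rho}{\delta}-g^2\rho' \tag{18}
$$

increases with $\xi_i$. We may thus choose $\xi_*$ within the band so that $w_i\ge\bar w_i$ when $v_i<0$, and $w_i\le\bar w_i$ when $v_i>0$. Since $v_i\le\xi_i/4$, each site falls into one of three cases.

**Sites with $v\le0$.** If $v<0$, Eq. (17a) gives $j-ws\le0$. Hence $Q\ge\tau>0$.

**Sites with $0<v\le\delta$.** Equation (17c) gives $u\ge vs$, so $Q\ge\tau+vj>0$.

**Sites with $\delta<v\le\xi/4$.** As $Q$ is linear in $w$ and positive at $w=0$, only $w=\bar w$ needs checking. In this case Eq. (17c) gives $u\ge\delta s$. Combining this with Eq. (17d),

$$
\begin{aligned}
\delta\,Q&=\delta\tau+(W^2+\delta^2)u+v(\delta j-W^2s-\delta^2s)\\
&\ge\left[W^2-(v-\delta)(3E+12\delta)-v\delta\right]u .
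\end{aligned}
$$

Because $v\le E/4$, we have $(v-\delta)(3E+12\delta)\le3Ev\le3E^2/4$ and $v\delta\le E^2/16$. The bracket is therefore positive.

It remains to cross any gap between intervals of $\mathcal G$. In such a gap we continue $\Omega$ by Eq. (15), with $\rho=0$ and $\xi_*=\xi_-$; this matches the tuning curve at both ends. Equation (18) with $\rho'=0$ shows that $0<w_i<\bar w_i$, so again all $Q_i>0$. The large bracket in Eq. (16) is now positive, since loss exceeds gain. Hence $\Omega$ decreases across the gaps as well, which proves uniqueness.

### 3.4 Bounds on the response of a single site

We begin with bounds on $\phi$. Direct differentiation of Eq. (2) gives the identity $Z\,\partial_yp=-(\nu^2p)'/\nu$, from which

$$
\begin{aligned}
\Big(\frac{\nu^3p}{Z}-\nu^2\phi\Big)'&=\frac{\nu^2p\,(W^2-\nu^2)}{Z^2},\\
\Big(\nu^2\phi-\frac{2\nu^3p}{3Z}\Big)'&=\frac23\nu^2p\,(W^2-\nu^2)\Big(\frac1P-\frac1{Z^2}\Big).
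\end{aligned}
$$

Both functions on the left vanish at zero and at infinity, and both first rise and then fall. They are therefore non-negative:

$$
\frac{2\nu p}{3Z}\le\phi\le\frac{\nu p}{Z}. \tag{19}
$$

We also need that $p$ and $\phi$ are nearly increasing below $E$. The minimum of $P=(\nu^2-E^2+\gamma^2)^2+4\gamma^2E^2$ lies at $\nu^2=\max(0,E^2-\gamma^2)$. The ratio of $P(E)$ to this minimum is $1+\gamma^2/4E^2$ for $E\ge\gamma$, and $\gamma^2(\gamma^2+4E^2)/W^4$ otherwise. Neither exceeds $4/3$. Since $\nu/Z$ increases up to $W$, Eq. (19) yields

$$
p(\nu_1)\le\tfrac43\,p(\nu_2),\qquad\phi(\nu_1)\le2\phi(\nu_2)\qquad(0\le\nu_1\le\nu_2\le E). \tag{20}
$$

**The lower bound in Eq. (17d).** Let $V=\nu p-\nu^2\phi$. The same identity gives $V'=-p-W^2\partial_yp$. Integrating by parts, and using Eq. (13), we have

$$
W^2s=G+\int_0^\infty|B'|\,V\,d\nu,\qquad\delta j+\tau=G+\langle\nu|B'|\rangle . \tag{21}
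$$

The bound follows from $V\le\nu p$.

**Equation (17a).** For $\nu>\delta$, one has $M_+-M_-=\int_{\nu-\delta}^{\nu+\delta}x|F''|\,dx\ge(\nu-\delta)|B'|$. Equation (13) then gives $\delta j\le G+\langle\min(\nu,\delta)|B'|\rangle$. By Eq. (21) it suffices to show that

$$
(1+\delta^2/W^2)\,V\ge\min(\nu,\delta)\,p .
$$

For $\nu\le W$ this follows from $V\ge W^2\nu p/Z$, using $Z\le W^2+\delta^2$ when $\nu\le\delta$ and the growth of $\nu/Z$ when $\nu\ge\delta$. For $\nu\ge W$,

$$
\left(V-\tfrac12Wp\right)'=-\frac pP\left[(\nu^2-W^2)(\nu-W)^2+4\gamma^2\nu(\nu-W)\right]\le0 .
$$

Both $V$ and $p$ vanish at infinity, so $V\ge Wp/2$. This is enough, since $W^2+\delta^2\ge2W\delta$.

The remaining inequalities are linear in $F$, which is a positive superposition of ramps:

$$
F(x)=\int_0^\infty F_L(x)\,|F''(L)|\,dL,\qquad F_L(x)=\max[-L,\min(x,L)].
$$

We may therefore take $F=F_L$. Then $|B'|$ is the indicator function of $I=(|L-\delta|,L+\delta)$, an interval of length at most $2L$. The sum $M_++M_-$ equals $0$, $L$ and $2L$ below, within and above $I$ respectively. The function $B$ falls from $2\min(L,\delta)$ below $I$ to zero above it.

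**Equation (17b).** With $q(\nu)=\int_0^\nu p$, we have $j=q(\delta+L)-q(\delta-L)$ and $G\le2\min(L,\delta)\,q(\delta+L)$. For $L\ge\delta$ this gives $G\le2\delta j$. For $L<\delta$, Eq. (20) compares $p$ on $[0,\delta-L]$ with $p$ on $[\delta-L,\delta]$, giving $q(\delta-L)\le\frac43(\delta-L)j/L$. In either case $G\le\frac83\delta j$. From Eqs. (8) and (19),

$$
s\le\Big\langle\frac{2B+\nu|B'|}{Z}\Big\rangle\le\Big(\frac{16\delta}{3W^2}+\frac1{2W}\Big)j .
$$

Since $\xi+\delta\le W$ implies $\xi\delta\le W^2/4$, we obtain $\xi s\le\frac{11}6j$.

**Equation (17c).** Comparing Eqs. (8) and (14), we need $\int(M_++M_-)\phi\ge\frac12\xi\int_I\phi$. This is immediate for $L\ge\xi$. For $L<\xi$, Eq. (20) shows that $\phi\ge(4L)^{-1}\int_I\phi$ throughout $[L+\delta,\xi+\delta]$. Thus

$$
\int_0^\infty(M_++M_-)\,\phi\,d\nu\ge\Big(L+\frac{\xi-L}2\Big)\int_I\phi\,d\nu\ge\frac\xi2\int_I\phi\,d\nu .
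$$

**The upper bound in Eq. (17d).** Extend $\phi$ as an even function, and let $Y(\nu)=\int_\nu^\infty\phi$. Equation (19) and $P\le Z^2$ give $6Y\ge\gamma/\pi Z^2$, and so

$$
p=\frac{\gamma}{\pi Z^2}+\frac{4E^2\nu^2p}{Z^2}\le6Y+3E\phi
$$

for all real $\nu$. For a ramp, it follows that

$$
\tau=L\int_{L-\delta}^{L+\delta}p\,d\nu\le(12\delta+3E)\,L\,Y(L-\delta).
$$

The term $M_++M_-$ in $u$ contributes at least $LY(|L-\delta|)$. If $L<\delta$, the term $2\delta B/\nu$ adds at least $4L\int_0^{\delta-L}\phi$. In both cases $u\ge LY(L-\delta)$, which completes the derivation.

### 3.5 Consequences for the phase diagram

In both classes we have found $d\Omega/d\mu_S>1$. This is Eq. (5), and by Eq. (10) it gives $J>0$.

Away from threshold, Eq. (11) now says that $\mathcal N$ equals the number of condensates, which is zero or one. If there is a threshold solution, uniqueness excludes a condensate. In that case $\mathcal N=0$ too. Otherwise a suitable small change of $\omega_0-i\kappa$ would move the real zero into the upper half plane, leave no zero on the real axis, and make $\mathcal N\ge2$.

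Since $J\ne0$, the implicit function theorem makes $\mu_S$ and $\rho$ analytic. As the parameters approach a point of the phase boundary, the solution stays bounded, because $\kappa\le\sum_ig_i^2/W_i$. Any limit point solves Eq. (1). If it had $\rho>0$ it could be continued through the boundary, so $\rho\to0$. This establishes the result stated in section 1.

For identical two-level systems, the condensed region is also connected. One may choose $\tilde\epsilon$ and positive $\delta,\rho,\gamma,T$ freely, and then read off $\mu_B$, $\kappa$ and $\omega_0$. Every condensate arises in this way. Equilibrium ($\delta\to0$) and the simple laser ($T\to\infty$ at fixed $\beta\delta$) are thus two edges of a single analytic sheet of solutions, which has no folds.

## 4 Condensed solutions with a stable normal state

One might hope that uniqueness extends to any distribution of energies, at least in a good cavity. It does so in both limits. In equilibrium $\delta=0$, and Eq. (7) gives $\partial_yS<0$ because $F(\nu)/\nu$ decreases.

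In the laser limit one can use a result of Biane [10]. For a probability distribution of $\epsilon$, with averages denoted by a bar, and for $t>0$, let $b(x)$ be the infimum of those $b\ge0$ with $\overline{[(x-\epsilon)^2+b^2]^{-1}}\le1/t$. Then

$$
\Psi(x)=x+t\,\overline{(x-\epsilon)/[(x-\epsilon)^2+b(x)^2]}
$$

is strictly increasing. Take $g_i=g$, $x=\mu_S/2$, $\eta=\kappa/\gamma$ and $t=ng^2N_0/2\eta$. The balance of gain and loss becomes $b(x)^2=\gamma^2+g^2\rho$, and the tuning curve is $\Omega=(2-\eta)x+\eta\Psi(x)$. The multiple solutions of Ref. [7] are therefore absent here for $\kappa\le2\gamma$.

Between the limits, however, uniqueness can fail however small $\kappa/\gamma$ is. To show this, we measure energies from $\mu_B$, fix $0<\eta\le1$, and take two inverted groups of sites:

$$
\xi_1=-3,\quad n_1g^2=2\eta;\qquad\xi_2=-7,\quad n_2g^2=200;\qquad\omega_0=18 .
$$

We let $\gamma$ and $T$ become small, with $\kappa=\eta\gamma$. Partial fractions give $S=[\Phi(\delta+E)-\Phi(\delta-E)]/4E$, where $\Phi$ is $F$ convolved with a Lorentzian of half width $\gamma$. Since $p$ concentrates at $\nu=E$,

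$$
S\to\frac{\theta(E-\delta)}{2E},\qquad G\to\frac{\theta(\delta-E)}{2E^2}, \tag{22}
$$

locally uniformly for positive $E\neq\delta$.

We first locate the threshold solutions, at which the gain $\sum_ig^2G_i$ for $\rho=0$ equals $\eta$. Fix a small $a>0$, and recall that $G(\delta,y)$ rises with $\delta$ and falls with $y$.

- For $\delta\le2-a$, the gain is at most $\eta/(1+a)^2+200\,G(2,25)$, and the last term tends to zero.
- For $2+a\le\delta\le15/4$, it is at least $2\eta\,G(2,(1-a)^2)\to\eta/(1-a)^2$.
- For $15/4\le\delta\le8$, it is at least $200\,G(15/4,169/16)\to1600/169$.

Thresholds can thus lie only near $\delta=2$ or at $\delta>8$. Near $\delta=2$, Eqs. (9) and (22) give $\Omega\to-4+\eta+20\le17$. For $\delta>8$ one has $\tilde\epsilon_i=E_i>1$ and $\delta-E_i\ge3$, so $S_i\to0$ uniformly and $\Omega<0$.

For small enough $\gamma$ and $T$, the inverse Green's function therefore has no real zero for any $\omega_k\ge18$, and $\mathcal N$ is constant over this range. A zero in the upper half plane requires the sum in Eq. (4) to have modulus at least $\kappa$. This confines it to a bounded region, which is incompatible with large $\omega_k$. Hence $\mathcal N=0$, and the normal state is stable at every momentum.

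At $\delta=3$, on the other hand, the balance of gain and loss gives $g^2\rho\to1$, and

$$
\Omega(3)\to-6+\frac{100}{\sqrt{17}}>18.2 .
$$

The continuous tuning curve exceeds $\omega_0$ here, and lies below it at both ends of the same interval of $\mathcal G$. There are consequently at least two condensates, although we make no claim about their dynamical stability. For general broadening, the instability of the normal state does not determine where condensed solutions exist.

## 5 Fluctuations of the condensed system

We return to the two classes of section 1. The Jacobian that excludes folds also controls the long-wavelength spectrum.

### 5.1 Phase diffusion and phase nonlinearity

Writing $\psi=e^{-i\mu_St}(\psi_0+\chi)$ with $\psi_0$ real, the linearised equation is

$$
K_1(i\partial_t)\chi+K_2(i\partial_t)\chi^*+\frac{\nabla^2\chi}{2m}=0 .
$$

Here $K_1=\omega+\mu_S-\omega_0+i\kappa-\Sigma_1$ and $K_2=-\Sigma_2$, where $\Sigma_{1,2}(\omega)$ are the normal and anomalous retarded self energies of Ref. [1]. These are integrals of a fermionic Keldysh function, which falls as $\nu^{-2}$, against a retarded function at $\nu+\omega$ or an advanced function at $\nu-\omega$. They are therefore analytic for ${\rm Im}\,\omega>-\gamma$, and vanish at infinity in the closed upper half plane, uniformly on compact sets of parameters. At $\rho=0$ one has $K_1(\omega)=f(\mu_S+\omega,0)$ and $K_2=0$.

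With $\zeta=k^2/2m$, perturbations $e^{\sigma t}$ correspond to zeros of

$$
\Delta(\sigma)=[K_1(i\sigma)-\zeta]\,[K_1(i\sigma^*)^*-\zeta]-K_2(i\sigma)K_2(i\sigma^*)^* .
$$

Evaluated on any uniform field $\psi=\psi_0e^{-i\mu t}$, the full equation of motion is $f(\mu,|\psi_0|^2)\psi=0$. Varying its left hand side with respect to $\psi_0$ and $\mu$ gives

$$
K_1(0)=K_2(0)=\rho f_\rho,\qquad K_1'(0)-K_2'(0)=f_\mu .
$$

The first of these is the Hugenholtz-Pines relation used in Ref. [1]. Together they imply

$$
\Delta(0)=\zeta\,(\zeta-2\rho\,{\rm Re}f_\rho),\qquad\Delta'(0)=2\rho J+2\zeta\,{\rm Im}K_1'(0). \tag{23}
$$

As $J>0$, the Goldstone zero at $k=0$ is simple throughout the condensed phase. It cannot coalesce with another mode, as happens at the critical exceptional point of Ref. [6]. At small $k$ it continues as $\sigma=-Dk^2+O(k^4)$, with

$$
D=-\frac{{\rm Re}f_\rho}{2mJ}=-\frac1{2m}\frac{\partial\mu_S}{\partial\kappa}. \tag{24}
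$$

The second form follows by differentiating $f=0$ with respect to $\kappa$.

In the standard phase description [11], $\partial_t\vartheta=D\nabla^2\vartheta+\frac\lambda2(\nabla\vartheta)^2$, the coefficient $\lambda$ is fixed by the frequency of plane waves. These solve Eq. (1) with $\omega_0\to\omega_k$, so by Eq. (5),

$$
\lambda=-\frac1m\frac{\partial\mu_S}{\partial\omega_0},\qquad-\frac1m<\lambda<0 . \tag{25}
$$

According to the renormalisation group analysis of Altman *et al.* [12], a non-zero $\lambda$ destroys power-law order in an isotropic two-dimensional condensate. Equation (25) shows that in the present model no choice of parameters with $\kappa>0$ removes this term.

The sign of $D$, by contrast, is not fixed. For identical two-level systems,

$$
{\rm Re}f_\rho=ng^4\,(\partial_yS+\tilde\epsilon s). \tag{26}
$$

If $T\to\infty$ at fixed $\delta,\tilde\epsilon,\gamma,\rho$, then $T\partial_yS\to0$ and $Ts\to\delta/4W^4$. Such states have $D<0$ whenever $\tilde\epsilon>0$, which includes non-inverted baths. An analogous instability was found for electron-hole condensates in Ref. [13].

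### 5.2 A stable path from condensate to laser

Since some condensates are unstable, one may ask whether they form a barrier between the two limits. For identical two-level systems they do not. Consider a threshold solution at $\delta=\delta_0$ with two properties:

1. At fixed $\xi$, the gain for $\rho=0$ has positive slope at $\delta_0$, and is smaller for all $\delta<\delta_0$.
2. ${\rm Re}f_\rho<0$.

We increase $\rho$ from zero at fixed $\delta_0,\tilde\epsilon,\gamma,T$, adjusting $\kappa$ and $\omega_0$ to keep $f=0$.

By the first property and section 3.2, at $\rho=0$ the cavity frequency is the largest value of $\Omega$ on $\mathcal G$. The main result, applied to each $\omega_k$, then shows that the only zero of $\Delta$ with ${\rm Re}\,\sigma\ge0$ and $\zeta\ge0$ is at $\sigma=\zeta=0$.

For ${\rm Re}\,\sigma\ge0$ we have ${\rm Im}K_1\ge\kappa-|\Sigma_1|$, which excludes zeros at large $|\sigma|$ for every $\zeta$. At bounded $\sigma$, large $\zeta$ is excluded too. By compactness, any zeros that can become unstable at small $\rho$ lie near $\sigma=\zeta=0$.

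At that point $\Delta=|f_\mu|^2\sigma^2+O(\sigma^3)$. The Weierstrass preparation theorem gives $\Delta=(\sigma^2+a_1\sigma+a_0)H$ nearby, with real $a_0,a_1$ and with $H$ close to $|f_\mu|^2$. From Eq. (23),

$$
a_0=\frac{\zeta(\zeta-2\rho\,{\rm Re}f_\rho)}{H|_{\sigma=0}},\qquad
a_1=\frac{2(\rho J+\zeta\,{\rm Im}f_\mu)}{|f_\mu|^2}+O\big((\rho+\zeta)^2\big).
$$

The first property makes ${\rm Im}f_\mu>0$, so $a_1>0$. The second makes $a_0>0$ for $k\ne0$. At small $\rho$, every mode therefore decays except the global phase rotation.

Both properties hold in two overlapping regions.

**Near equilibrium.** As $\delta\to0$ at bounded $\xi$, we have $s\to0$, while $j$ stays positive and $\partial_yS$ stays negative. For small $\delta_0$ the slope of the gain, $ng^2(j-2\tilde\epsilon s)$, is thus positive on $[0,\delta_0]$, and Eq. (26) is negative. For $\delta\le0$ there is no gain.

**For $\tilde\epsilon\le0$ and $\cosh\beta\delta_0\le2$.** Reducing $\delta$ now increases $y$, so the first property follows from Eq. (8). For the second, it suffices by Eqs. (7) and (26) that $A/\nu$ decreases. With $x=\beta\nu$ and $c=\cosh\beta\delta_0$, one has $\nu/A\propto x(\cosh x+c)/\sinh x$. The ratios of corresponding Taylor coefficients in the numerator and denominator are $1+c,3,5,\ldots$. These are non-decreasing for $c\le2$, so the quotient increases.

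One may therefore start from a non-inverted polariton condensate as close to equilibrium as desired, and lower $\tilde\epsilon$ below zero at small $\delta_0$. One then raises $\beta\delta_0$ to any value with $N_0\le1/\sqrt3$, and finally raises $T$ until the state is as close as desired to a Maxwell-Bloch laser. The path is compact, so a single small $\rho>0$ gives stability along all of it. This argument does not extend to high density, where even the laser limit can have other instabilities [14].

## 6 Summary

For identical two-level systems, the non-equilibrium gap equation has at most one solution, and the threshold calculated from the normal state is the exact boundary of the region where a condensate exists. Within mean-field theory, the equilibrium condensate and the laser belong to one analytic family, and can be joined without meeting a linear instability at any momentum. A first-order boundary like that of Ref. [4] must therefore rely on ingredients that this model lacks.

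Uniqueness survives for any distribution of energies in a non-inverted band whose width is at most a third of its distance from the bath chemical potential. We do not claim that this fraction is optimal, and wider non-inverted bands remain undecided. With both broadening and inversion, condensed solutions can coexist with a stable normal state even in an arbitrarily good cavity. For general broadening, the correspondence between condensation and instability is replaced by the signed count of Eq. (11).
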